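# A short proof of the homotopy coherent theorems of Dold–Kan type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walde proved that every DK-triple induces a Dold–Kan equivalence for diagrams in any weakly idempotent complete additive ∞-category. We give a short proof of his full theorem, including the description by Kan extensions, naturality, and the formula for normalized objects. The proof reduces to free and cofree diagrams, where it amounts to one unitriangular matrix and one bijection of sets.

## 1. Introduction

**Known results.** The Dold–Kan correspondence [D, K] has many relatives, due among others to Pirashvili [P] and Słomińska [S]. Lack and Street [LS] unified many of them for ordinary additive categories. Helmstutler [H] proved a model-categorical version for "conjugate pairs", a class that covers Γ but not Δ. For Δ, an ∞-categorical version was sketched by Joyal [J, §35], and Lurie [HA, Theorem 1.2.4.1] proved one for stable ∞-categories.

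The general homotopy coherent theorem is due to Walde [W, Theorem 3.3.1 and Corollary 3.3.4]. His is the only proof I know in this generality. The recent approaches of Getzler [G], Li [Li] and Warg [Wa] concern ordinary categories.

**What is new.** The theorem is Walde's, and the contribution here is a simpler proof. Walde constructs the Kan extensions of an arbitrary diagram by hand, one object at a time. We first enlarge the target so that they exist for formal reasons. It then remains to show that one explicit map θ is invertible on left and on right Kan extensions. This can be tested on free and cofree diagrams, whose Kan extensions are again free and cofree.

| Step in [W] | Here |
|---|---|
| Cofinality lemma for the left Kan extension (5.1.2) | Not needed |
| Cofinality lemma for the right Kan extension (5.1.5) | One bijection of sets |
| Simultaneous inductive construction of two Kan extensions, for a reduced triple and its dual (5.2.1) | One unitriangular matrix |
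| Reduction to reduced triples (§5.3) | Not needed |
| Adjoining a zero object, by localization and an inner anodyne filtration (2.2.3–2.2.5) | One computation of a unit |

We also observe that Walde's variant for preadditive targets is a special case of the additive theorem. No result of [W], and no form of the Dold–Kan theorem, is used.

**Credit.** The definitions are Walde's, following Lack and Street. Testing on free objects is the standard method of Morita theory. Helmstutler [H] combines it with a product formula and triangular matrices for conjugate pairs, and our main step follows that idea. Reduction to a complete and cocomplete target appears for ordinary categories in [LS]. The direct summand argument in Step 3 of Proposition 3 and the computation of the limit in §6 are as in [W].

## 2. The theorem

### Targets

An ∞-category is *preadditive* if it has a zero object and finite products and coproducts, and these agree. It is *additive* if moreover its homotopy category is additive. A functor is *additive* if it preserves finite direct sums. We write $\mathrm{Fun}^0$ for the ∞-category of *pointed* functors, those that preserve zero objects.

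A *section–retraction pair* is a composable pair $(r,s)$ such that $rs$ is an equivalence. A *complement* is a second such pair $(r',s')$ fitting into a diagram of bicartesian squares

$$
\begin{array}{ccccc}
0&\to&\bullet&\to&0\\
\downarrow&&\ \ \downarrow{\scriptstyle s'}&&\downarrow\\
\bullet&\xrightarrow{\,s\,}&\bullet&\xrightarrow{\,r\,}&\bullet\\
\downarrow&&\ \ \downarrow{\scriptstyle r'}&&\downarrow\\
0&\to&\bullet&\to&0
\end{array}
$$

Thus $s'$ is a fibre of $r$, and $r'$ is a cofibre of $s$. The object $\operatorname{fib}r\simeq\operatorname{cof}s$ is also called the complement. A pointed ∞-category is *weakly idempotent complete* if every section–retraction pair has a complement.

### DK-triples

Let $B$ be a category with subcategories $E$ and $E^\vee$, both containing all isomorphisms. Their arrows are called *Epis* and *dual Epis*.

An arrow is *singular* if it has the form $df$ with $d$ a non-invertible dual Epi, and *regular* otherwise. It is a *Mono* if it does not have the form $fe$ with $e$ a non-invertible Epi. Write $\mathrm{Reg}(b,c)$ for the set of regular arrows $b\to c$, and $\mathrm{RM}(b,c)$ for the set of regular Monos. These classes are stable under composition with isomorphisms. Singular arrows are stable under arbitrary precomposition.

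The datum $(B,E,E^\vee)$ is a *DK-triple* if the following hold.

- **(T1)** Every arrow factors, uniquely up to unique isomorphism, as $due$ with $e$ an Epi, $u$ a regular Mono and $d$ a dual Epi.
- **(T2)** For each $b$ there are a number $k\ge1$, representatives $e_1,\dots,e_k$ of the isomorphism classes of Epis out of $b$, and representatives $d_1,\dots,d_k$ of the isomorphism classes of dual Epis into $b$, such that $e_id_j$ is invertible for $i=j$ and non-invertible for $i>j$.
- **(T3)** $E^\vee\circ E$ is closed under composition.
- **(T4)** A composite of two regular Monos is a Mono.
- **(T5)** If $m$ is a Mono and $f$ is singular, then $mf$ is singular.

Write $|b|$ for the number $k$ in (T2). By (T2), Epis are split epimorphisms and dual Epis are split monomorphisms. So an Epi with a left inverse is invertible, as is a dual Epi with a right inverse. In particular, isomorphisms are regular Monos.

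Define a category $V$ as follows. It has a zero object $0$ and two objects $b$, $\bar b$ for each $b\in B$. Its sets of nonzero arrows are

$$
\begin{aligned}
V(b,c)\setminus0&=B(b,c), & V(b,\bar c)\setminus 0&=\mathrm{Reg}(b,c),\\
V(\bar b,\bar c)\setminus 0&=\mathrm{RM}(b,c), & V(\bar b,c)\setminus 0&=\varnothing .
\end{aligned}
$$

Nonzero arrows compose as in $B$, except that a singular composite with barred target is replaced by zero. This is well defined by (T4). It is associative by (T5) and the stability of singular arrows under precomposition.

Let $B_+\subset V$ be the full subcategory on $0$ and the objects $b$. Let $N_0\subset V$ be the full subcategory on $0$ and the objects $\bar b$. Finally, let $E_{\ne}(b)\subset E_{b/}$ and $E^\vee_{\ne}(b)\subset (E^\vee)_{/b}$ be the full subcategories on the non-invertible arrows.

**Theorem (Walde).** *Let $(B,E,E^\vee)$ be a DK-triple and $\mathcal A$ a weakly idempotent complete additive ∞-category.*

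**(a)** *Restriction $\mathrm{Fun}^0(V,\mathcal A)\to\mathrm{Fun}^0(B_+,\mathcal A)$ has a left adjoint $L$, given by left Kan extension. Restriction $\mathrm{Fun}^0(V,\mathcal A)\to\mathrm{Fun}^0(N_0,\mathcal A)$ has a right adjoint $R$, given by right Kan extension.*

**(b)** *The composite adjunction*
$$\mathrm{Fun}^0(B_+,\mathcal A)\rightleftarrows\mathrm{Fun}^0(V,\mathcal A)\rightleftarrows\mathrm{Fun}^0(N_0,\mathcal A)$$
*is an adjoint equivalence.*

**(c)** *This equivalence is natural in $\mathcal A$ with respect to additive functors.*

**(d)** *Suppose $X\colon B_+\to\mathcal A$ corresponds to $Y\colon N_0\to\mathcal A$. For each $b\in B$, the colimit and limit in*
$$\operatorname*{colim}_{(c\to b)\in E^\vee_{\ne}(b)}X(c)\xrightarrow{\ \sigma\ }X(b)\xrightarrow{\ \rho\ }\lim_{(b\to c)\in E_{\ne}(b)}X(c)$$
*exist, and the canonical maps $\sigma,\rho$ form a section–retraction pair with complement $Y(\bar b)$.*

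**(e)** *Restriction $\mathrm{Fun}^0(B_+,\mathcal A)\to\mathrm{Fun}(B,\mathcal A)$ is an equivalence. Hence $\mathrm{Fun}(B,\mathcal A)\simeq\mathrm{Fun}^0(N_0,\mathcal A)$, naturally in $\mathcal A$.*

For example, take $B=\Delta$, with $E$ the surjections and $E^\vee$ the injections preserving the minimum. The theorem for $\mathcal A^{\mathrm{op}}$ then identifies simplicial objects in $\mathcal A$ with coherent connective chain complexes.

### Standard inputs

Besides basic properties of limits and adjunctions, we use two facts.

**(K)** Let $\mathcal C$ have small limits and colimits. Restriction of $\mathcal C$-valued diagrams along a functor of small categories has both adjoints, the Kan extensions. They are computed pointwise by colimits and limits over comma categories. Along a fully faithful functor they extend the given diagram and are fully faithful [HTT, §§4.3.2–4.3.3].

**(Y)** Let $\mathcal A$ be small and additive, and let $\mathcal C$ be the ∞-category of functors from $\mathcal A^{\mathrm{op}}$ to spaces that preserve finite products. Then $\mathcal C$ is presentable [HTT, Proposition 5.5.8.10], so it has small limits and colimits. It is additive [GGN, Corollary 2.9]. The Yoneda embedding $\mathcal A\to\mathcal C$ is fully faithful and preserves all small limits that exist [HTT, Propositions 5.1.3.1–5.1.3.2].

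Choose a universe in which $B$ and $\mathcal A$ are small. From now on $\mathcal C$ is as in (Y), and we identify $\mathcal A$ with its essential image in $\mathcal C$. It is closed under finite direct sums. Moreover:

$$\text{if } S \text{ and } S\oplus T \text{ lie in }\mathcal A,\text{ then so does } T. \tag{1}$$

Indeed, the retraction $S\oplus T\to S$ has a fibre in $\mathcal A$. By (Y) this is also its fibre in $\mathcal C$, which is $T$.

## 3. The combinatorics

**Lemma 1.** *Let $b\in B$ and $k=|b|$. The representatives $e_i\colon b\to b_i$ and $d_i\colon b_i\to b$ can be chosen so that:*

1. *$e_id_i=\mathrm{id}$, and $e_id_j$ is singular for $i>j$;*
2. *$e_k=d_k=\mathrm{id}_b$, and $|b_i|<|b|$ for $i<k$.*

*Moreover, Epis are regular, and for every $c$ and any choice of representatives we have bijections*

$$\coprod_j \mathrm{Reg}(c,b_j)\xrightarrow{\ \cong\ } B(c,b),\qquad r\mapsto d_jr, \tag{2}$$

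$$\coprod_i \mathrm{RM}(b_i,c)\xrightarrow{\ \cong\ }\mathrm{Reg}(b,c),\qquad u\mapsto ue_i. \tag{3}$$

*Proof.* Precomposition with an Epi $e\colon c\to c'$ is injective on isomorphism classes of Epis. Its image contains the class of $\mathrm{id}_c$ only if $e$ is invertible. Hence $|c'|\le|c|$, with equality exactly when $e$ is invertible.

Start with the representatives in (T2), and replace $d_i$ by $d_i(e_id_i)^{-1}$. Reorder the pairs $(e_i,d_i)$ so that $|b_i|$ is nondecreasing, keeping the old order among ties. The invertible pair comes last, and we may take it to consist of identities. This gives assertion 2.

Let $i>j$. Either $|b_i|>|b_j|$, or $|b_i|=|b_j|$ and $e_id_j$ is non-invertible by (T2). In both cases $e_id_j\colon b_j\to b_i$ is not an Epi. By (T3) it equals $de$ with $d\in E^\vee$ and $e\in E$. So $d$ is not invertible, and $e_id_j$ is singular. This gives assertion 1.

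If $u$ is regular and $e$ is an Epi with section $s$, then $ue$ is regular, since otherwise $u=(ue)s$ would be singular. Together with (T1), this shows that the regular arrows are exactly the composites $ue$ of an Epi and a regular Mono. Now (T1) shows that (2) and (3) are surjective, and that an arrow determines its index $j$, respectively $i$. Injectivity follows because $d_j$ is monic and $e_i$ is epic. ∎

## 4. Free diagrams

Let $D$ be a small ordinary category with a zero object. The ∞-category $\mathrm{Fun}^0(D,\mathcal C)$ has small limits and colimits, computed pointwise.

**Lemma 2.**

1. *The inclusion $\mathrm{Fun}^0(D,\mathcal C)\subset\mathrm{Fun}(D,\mathcal C)$ has a left adjoint $Z\mapsto Z^{\mathrm{red}}$, with $Z^{\mathrm{red}}(x)=\operatorname{cof}(Z(0)\to Z(x))$.*

2. *Evaluation $\mathrm{Fun}^0(D,\mathcal C)\to\mathcal C$ at $c$ has a left adjoint $F_c$ and a right adjoint $G_c$, given by*
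$$(F_cT)(x)=\coprod_{0\ne f\colon c\to x}T,\qquad (G_cT)(x)=\prod_{0\ne f\colon x\to c}T .$$
*An arrow $g$ sends the summand $f$ of $F_cT$ identically to the summand $gf$ if $gf\neq0$, and to zero otherwise. The description of $G_cT$ is dual.*

3. *A natural transformation between left adjoint functors $\mathrm{Fun}^0(D,\mathcal C)\to\mathcal C$ is an equivalence if it is so on all $F_cT$ with $c\ne0$. The same holds for right adjoint functors and the $G_cT$.*

*Proof.* 1. Since $0$ is initial in $D$, the constant diagram functor is left adjoint to evaluation at $0$. Let $Z^{\mathrm{red}}$ be the cofibre of the counit $\mathrm{const}\,Z(0)\to Z$. For pointed $Z'$, the fibre sequence
$$\mathrm{Map}(Z^{\mathrm{red}},Z')\to\mathrm{Map}(Z,Z')\to\mathrm{Map}(Z(0),Z'(0))$$
has contractible base, so its first map is an equivalence.

2\. By (K), the left adjoint of evaluation on $\mathrm{Fun}(D,\mathcal C)$ sends $T$ to $x\mapsto\coprod_{D(c,x)}T$. Applying $(-)^{\mathrm{red}}$ collapses the summand of the zero arrow. For $G_c$, pass to opposite categories.

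3\. Let $\alpha\colon\Phi\to\Psi$ be the transformation, and $\alpha'\colon\Psi'\to\Phi'$ the induced transformation of right adjoints. For $S,T\in\mathcal C$, adjunction identifies the two maps
$$
\begin{aligned}
\mathrm{Map}(T,(\Psi'S)(c))&\to\mathrm{Map}(T,(\Phi'S)(c)),\\
\mathrm{Map}(\Psi F_cT,S)&\to\mathrm{Map}(\Phi F_cT,S).
\end{aligned}
$$
The second is an equivalence by hypothesis. Hence $\alpha'$ is an equivalence, and so is $\alpha$. The other statement is dual. ∎

A small colimit of left adjoint functors $\mathrm{Fun}^0(D,\mathcal C)\to\mathcal C$ is again a left adjoint: its right adjoint is the limit of their right adjoints. The dual statement also holds. In particular, a finite direct sum of evaluation functors is both a left and a right adjoint.

## 5. Proof of (a), (b) and (c)

By (K), diagrams with values in $\mathcal C$ have fully faithful left and right Kan extension functors
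$$\mathrm{Fun}^0(B_+,\mathcal C)\xrightarrow{\ L\ }\mathrm{Fun}^0(V,\mathcal C)\xleftarrow{\ R\ }\mathrm{Fun}^0(N_0,\mathcal C).$$
They preserve pointedness because both $B_+$ and $N_0$ contain $0$. Since adjoints compose, $L$ sends the diagram $F_cT$ on $B_+$ to the diagram $F_cT$ on $V$. Likewise $R$ sends $G_{\bar c}T$ on $N_0$ to $G_{\bar c}T$ on $V$.

For $b\in B$, regard the Epis $e_i$ of Lemma 1 as arrows $b\to\bar b_i$ of $V$. For a pointed diagram $Z$ on $V$ they define a map
$$\theta_b=(Z(e_i))_i\colon\ Z(b)\longrightarrow\bigoplus_{i=1}^{k}Z(\bar b_i),$$
natural in $Z$. Its source and target are both left and right adjoint functors of $Z$. Call $Z$ *split* if every $\theta_b$ is an equivalence. This does not depend on the representatives $e_i$, since isomorphisms of $B$ give isomorphisms of $N_0$.

**Proposition 3.** *The essential images of $L$ and $R$ both consist exactly of the split diagrams.*

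*Proof.* **Step 1: $RY$ is split.** On $Z=RY$, the map $\theta_b$ is a transformation between right adjoint functors of $Y$. By Lemma 2 we may assume $Z=G_{\bar c}T$. Then $\theta_b$ is the map
$$\prod_{\mathrm{Reg}(b,c)}T\longrightarrow\prod_i\ \prod_{\mathrm{RM}(b_i,c)}T$$
that reindexes along the bijection (3). It is an equivalence.

**Step 2: $LX$ is split.** On $Z=LX$, the map $\theta_b$ is a transformation between left adjoint functors of $X$. By Lemma 2 we may assume $Z=F_cT$ with $c\in B$. Put
$$T_i=Z(\bar b_i)=\coprod_{\mathrm{Reg}(c,b_i)}T .$$
The bijection (2) identifies $Z(b)=\coprod_{B(c,b)}T$ with $\bigoplus_jT_j$. So $\theta_b$ is a $k\times k$ matrix $\Theta$ in the additive homotopy category of $\mathcal C$.

The entry $\Theta_{ij}\colon T_j\to T_i$ sends the summand $r$ identically to the summand $e_id_jr$ if that arrow is regular, and to zero otherwise. By Lemma 1,
$$\Theta_{ii}=\mathrm{id},\qquad \Theta_{ij}=0\quad\text{for } i>j .$$
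Thus $\Theta$ is unitriangular, hence invertible.

**Step 3: the converses.** Let $\varphi$ be a map of split diagrams. Then $\theta_b$ identifies $\varphi_b$ with $\bigoplus_i\varphi_{\bar b_i}$, whose last summand is $\varphi_{\bar b}$. Direct sums and retracts of equivalences are equivalences. So $\varphi$ is an equivalence as soon as it is one on $N_0$ or on $B_+$.

For split $Z$, Steps 1 and 2 allow us to apply this to the unit $Z\to R(Z|_{N_0})$ and the counit $L(Z|_{B_+})\to Z$. Both are therefore equivalences. ∎

We now return to $\mathcal A$. A split diagram satisfies
$$Z(b)\simeq Z(\bar b)\oplus\bigoplus_{i<k}Z(\bar b_i),\qquad\text{with } |b_i|<|b| \text{ for } i<k.$$
If all $Z(\bar b)$ lie in $\mathcal A$, then so do all $Z(b)$. If all $Z(b)$ lie in $\mathcal A$, then so do all $Z(\bar b)$, by (1) and induction on $|b|$.

Hence $L$ and $R$ preserve $\mathcal A$-valued diagrams, and the adjunctions restrict. A limit or colimit cone of $\mathcal C$ that lies in the full subcategory $\mathcal A$ is one in $\mathcal A$. So the restricted functors are pointwise Kan extensions in $\mathcal A$. This proves **(a)**.

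Let $\mathrm{Split}(\mathcal A)\subset\mathrm{Fun}^0(V,\mathcal A)$ be the full subcategory of split diagrams. By Proposition 3, the restricted $L$ and $R$ are fully faithful with this essential image. So both restriction functors
$$\mathrm{Fun}^0(B_+,\mathcal A)\longleftarrow\mathrm{Split}(\mathcal A)\longrightarrow\mathrm{Fun}^0(N_0,\mathcal A) \tag{4}$$
are equivalences, with adjoint inverses $L$ and $R$. This proves **(b)**.

Postcomposition with an additive functor preserves split diagrams and commutes with restriction. Thus the span (4) is functorial in $\mathcal A$. This proves **(c)**. ∎

## 6. Proof of (d)

We use the following observation and its dual.

> $(\ast)$ Let $W$ be a diagram in $\mathcal C$ indexed by a finite poset. Suppose given maps $T_p\to W(p)$ such that each induced map $\coprod_{q\le p}T_q\to W(p)$ is an equivalence. Then $\coprod_pT_p\to\operatorname{colim}W$ is an equivalence.

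Indeed, by (K) the hypothesis says that $W$ is the left Kan extension of $(T_p)$ from the underlying discrete set. Left Kan extension does not change the colimit, because left adjoints compose.

Put $Z=LX$, so that $Y=Z|_{N_0}$, and form the colimit and limit in (d) in $\mathcal C$. We may index them by the skeleta $\{d_1,\dots,d_{k-1}\}$ and $\{e_1,\dots,e_{k-1}\}$. These are posets, since dual Epis are monic and Epis are epic.

**The limit.** The arrows $\mathrm{id}\colon b_i\to\bar b_i$ of $V$ give maps $X(b_i)\to Z(\bar b_i)$, and hence a map
$$\mu\colon\lim_{E_{\ne}(b)}X\longrightarrow\bigoplus_{i<k}Z(\bar b_i).$$
The elements above or equal to $e_i$ correspond to the isomorphism classes of Epis out of $b_i$. So the hypothesis of the dual of $(\ast)$ says that each $\theta_{b_i}$ is an equivalence, which holds because $Z$ is split. Thus $\mu$ is an equivalence. By construction, $\mu\rho$ consists of the first $k-1$ components of $\theta_b$.

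**The colimit.** The map
$$\mu\rho\sigma\colon\operatorname*{colim}_{E^\vee_{\ne}(b)}X\longrightarrow\bigoplus_{i<k}(LX)(\bar b_i)$$
is a transformation between left adjoint functors of $X\in\mathrm{Fun}^0(B_+,\mathcal C)$. To show that it is an equivalence, we may assume $X=F_cT$.

With $T_j$ as in Step 2, consider the inclusions $T_j\to X(b_j)$ of the summands indexed by regular arrows. The elements below or equal to $d_j$ correspond to the isomorphism classes of dual Epis into $b_j$. So the hypothesis of $(\ast)$ is the bijection (2) for $b_j$. The colimit is therefore $\bigoplus_{j<k}T_j$, and $\mu\rho\sigma$ is the submatrix $(\Theta_{ij})_{i,j<k}$. This is again unitriangular, hence invertible.

**Conclusion.** Both $\mu$ and $\mu\rho\sigma$ are equivalences, so $\rho\sigma$ is one. If $X$ takes values in $\mathcal A$, then the limit and the colimit are both equivalent to $\bigoplus_{i<k}Y(\bar b_i)\in\mathcal A$, so they exist in $\mathcal A$. Finally, $\theta_b$ and $\mu$ identify $\rho$ with the projection
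$$\bigoplus_{i\le k}Y(\bar b_i)\longrightarrow\bigoplus_{i<k}Y(\bar b_i).$$
The complement of $(\rho,\sigma)$ is the fibre of this projection, which is $Y(\bar b_k)=Y(\bar b)$. ∎

## 7. Proof of (e)

It suffices to treat the target $\mathcal C$, since a pointed diagram on $B_+$ takes values in $\mathcal A$ exactly when its restriction to $B$ does.

Let $\iota_!$ denote left Kan extension along $\iota\colon B\to B_+$. Restriction $\mathrm{Fun}^0(B_+,\mathcal C)\to\mathrm{Fun}(B,\mathcal C)$ is conservative, and by Lemma 2 it has the left adjoint $X\mapsto(\iota_!X)^{\mathrm{red}}$.

The comma category $\iota/b$ is the disjoint union of $B_{/b}$, formed by the nonzero arrows, and a copy of $\iota/0$, formed by the zero arrows. So the canonical maps give an equivalence
$$X(b)\sqcup(\iota_!X)(0)\xrightarrow{\ \simeq\ }(\iota_!X)(b).$$
Collapsing the second summand shows that the unit $X(b)\to(\iota_!X)^{\mathrm{red}}(b)$ is an equivalence. An adjunction with invertible unit and conservative right adjoint is an equivalence. Restriction is natural in $\mathcal A$, so the last assertion of (e) follows from (b) and (c). This completes the proof of the theorem. ∎

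## 8. Preadditive targets

Walde notes [W, Remark 3.3.8] that if the matrices in (T2) are diagonal modulo non-isomorphisms, then $\mathcal A$ need only be weakly idempotent complete and preadditive. With his definition of complements, recalled in §2, this case is already covered.

**Proposition 4.** *A weakly idempotent complete preadditive ∞-category is additive.*

*Proof.* Let $s\colon T\to T\oplus T$ be the first inclusion and $r\colon T\oplus T\to T$ the fold map. Let $(r',s')$ be a complement of $(r,s)$. Since $r'$ is a cofibre of $s$, we may take it to be the second projection. Write $s'=(x,y)$. Then $y=r's'$ is invertible, and $x+y=rs'=0$ in the homotopy category. So $xy^{-1}$ is an additive inverse of $\mathrm{id}_T$. Hence all hom-monoids of the homotopy category are groups. ∎
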